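\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal I}

\begin{document}

\begin{center}
\textbf{Stable solutions and the Joseph--Lundgren threshold for fractional $p$-Laplacian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study stable weak solutions of $(-\Delta)_p^su=|u|^{q-1}u$ in $\R^N$, where $p\ge2$, $s\in(0,1)$ and $q>p-1$. No sign, symmetry or boundedness is assumed. If $sp\ge p-\frac12$ or $p\le 2+\frac{s^2}5$, we prove for all $N$ and $q$ that a nontrivial stable solution exists if and only if $q$ is Sobolev supercritical and the radial singular solution is stable. The same holds in all large dimensions if $sp>p-2$, and below an explicit dimension for all $s$ and $p$. The main tool is a two-point inequality, which replaces the monotonicity formula used for $p=2$.

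For symmetric measurable kernels comparable to $|x-y|^{-N-sp}$, we find the exact threshold for every $s\in(0,1)$ and $p\ge2$: the Liouville theorem holds for all such kernels if and only if $N$ is at most $s$ times the Joseph--Lundgren dimension of the $p$-Laplacian. In contrast with the local case, the endpoint is included.
\end{abstract}

\section{Introduction}
This paper deals with the Liouville problem for stable solutions of the Lane--Emden equation
\[
(-\Delta)_p^s u=|u|^{q-1}u\quad\text{in }\R^N,\leqno(P)
\]
where $N\ge1$, $p\ge2$, $s\in(0,1)$ and $q>p-1$. These assumptions are kept throughout. Set
\[
\beta=\frac{sp}{q-p+1},\qquad \gamma=\frac q{p-1}.
\]
The exponent $q$ is Sobolev supercritical when $N>sp+p\beta$. In this case $(P)$ has a singular solution $U$, which is a positive multiple of $|x|^{-\beta}$. The question is whether the instability of this one solution rules out all nontrivial stable solutions. We first recall the answer when the operator is local or linear.

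\subsection{Laplacian and $p$-Laplacian cases}
For $s\in(0,1]$, denote
\[
G_s(q,p):=\frac{sp}{p-1}\left(1+\frac{qp}{q-p+1}+2\sqrt{\frac q{q-p+1}}\right).
\]
When $s=1$, the singular solution is stable exactly for $N\ge G_1(q,p)$. This threshold goes back to Joseph and Lundgren \cite{JL} for $p=2$; see Cabr\'e and Sanch\'on \cite{CS} for general $p$. Farina \cite{Fa} proved that every stable classical solution of $-\Delta u=|u|^{q-1}u$ vanishes if $N<G_1(q,2)$. Damascelli, Farina, Sciunzi and Valdinoci \cite{DFSV} extended this to $p>2$ and $N<G_1(q,p)$. For solutions of finite Morse index, see \cite{Fa} and the recent work of Le \cite{Le}. In these local problems, a power of $u$ times a cut-off function is a good enough test function to reach the threshold.

\subsection{Fractional Laplacian case}
For $p=2$ and $s<1$, D\'avila, Dupaigne and Wei \cite{DDW} showed that the stability of $U$ is again the dividing line. They use the Caffarelli--Silvestre extension and a monotonicity formula to reduce the problem to homogeneous solutions. Fazly and Wei \cite{FW} treated $1<s<2$ by the same scheme. Duong and Nguyen \cite{DN} obtained Liouville theorems by direct integral estimates, in a smaller range.

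\subsection{Fractional $p$-Laplacian case}
Much less is known when $p\ne2$ and $s<1$. For nonnegative solutions and subcritical $q$, a Liouville theorem is given in the recent preprint \cite{Sub}. Zhang \cite{Zh} defined stable solutions for $(-\Delta)^s_p$ in bounded domains, and proved that nonnegative ones are bounded when the nonlinearity behaves like $u^q$ and $N<G_s(q,p)=sG_1(q,p)$. We know of no classification of stable solutions of $(P)$ in the supercritical range. The method of \cite{DDW} is not available, since no corresponding monotonicity formula is known.

\subsection{Our main results}
We also consider measurable kernels $K$ which satisfy, for some $\Lambda\ge1$,
\begin{equation}\label{K}
K(x,y)=K(y,x),\qquad \Lambda^{-1}\le K(x,y)|x-y|^{N+sp}\le\Lambda .
\end{equation}
The corresponding equation is denoted by $(P_K)$, so that $(P)$ is the case $K=|x-y|^{-N-sp}$.

\begin{definition}\label{def}
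Let $u\in W^{s,p}_{loc}(\R^N)\cap L^{q+1}_{loc}(\R^N)$ satisfy
$T(u):=\int_{\R^N}|u|^{p-1}(1+|x|)^{-N-sp}dx<\infty$.
We call $u$ a solution of $(P_K)$ if
\begin{equation}\label{eq}
\int_{\R^{2N}}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))K\,dxdy=\int_{\R^N}|u|^{q-1}u\varphi\,dx
\end{equation}
for all $\varphi\in C_c^\infty(\R^N)$. It is stable if moreover, for all such $\varphi$,
\begin{equation}\label{st}
q\int_{\R^N}|u|^{q-1}\varphi^2dx\le(p-1)\int_{\R^{2N}}|u(x)-u(y)|^{p-2}(\varphi(x)-\varphi(y))^2K\,dxdy .
\end{equation}
\end{definition}

Condition \eqref{st} is the entire version of the one in \cite{Zh}. By H\"older's inequality and mollification, \eqref{eq} and \eqref{st} extend to all compactly supported $\varphi\in W^{s,p}(\R^N)\cap L^{q+1}(\R^N)$.

The stability of $U$ is decided by a one-dimensional integral. Let
\[
\nu=\frac{N+sp}2,\qquad m=\frac{N-(q-1)\beta}2,\qquad
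k_0(\ell)=\int_{S^{N-1}}\frac{d\omega}{(2\cosh\ell-2\omega_1)^{\nu}} .
\]
We check in Lemma \ref{sing} that $U$ is stable if and only if
\begin{equation}\label{I}
\I:=\int_0^\infty\Big(2\sinh\frac{\beta\ell}2\Big)^{p-2}\Big[(\gamma-1)\cosh(m\ell)-\gamma\cosh((m-\beta)\ell)+1\Big]k_0(\ell)\,d\ell\le0 .
\end{equation}
Finally, let $\kappa=\sqrt{p/(p-2)}$, with $\kappa=\infty$ if $p=2$, and
\[
\widetilde G_s(q,p):=\frac{sp}{p-1}\left(1+\frac{qp}{q-p+1}+2\kappa\sqrt{\frac q{q-p+1}}\right).
\]
Our first result is the Joseph--Lundgren dichotomy for $(P)$.

\begin{theorem}\label{T1}
Assume that one of the following conditions holds:
\begin{itemize}
\item[\rm(i)] $sp\ge p-\frac12$;
\item[\rm(ii)] $p\le2+\frac{s^2}5$;
\item[\rm(iii)] $sp>p-2$ and $N\ge25(p-1)\big(\frac{sp}{sp-p+2}\big)^2$;
\item[\rm(iv)] $N<\widetilde G_s(q,p)$.
\end{itemize}
Then $(P)$ has a nontrivial stable solution if and only if $N>sp+p\beta$ and $\I\le0$.
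\end{theorem}

Under (i) or (ii) there is no restriction on $N$ or $q$. For $p=2$ we recover the part of \cite{DDW} on stable solutions. The second result settles the problem in the class \eqref{K}, for all $s\in(0,1)$ and $p\ge2$.

\begin{theorem}\label{T2}
The following assertions hold:
\begin{itemize}
\item[\rm(i)] If $N\le G_s(q,p)$ and $K$ satisfies \eqref{K}, then every stable solution of $(P_K)$ is zero;
\item[\rm(ii)] If $N>G_s(q,p)$, there is a kernel satisfying \eqref{K} for some $\Lambda$, such that $(P_K)$ has a positive stable solution.
\end{itemize}
\end{theorem}

Note that $N=G_s(q,p)$ belongs to the Liouville range, whereas for $s=1$ the singular solution is stable at this endpoint. This is a nonlocal self-improvement, in the spirit of \cite{KMS}.

\begin{remark}
Theorem \ref{T1} does not cover all parameters. If none of {\rm(i)--(iv)} holds and $\I>0$, we do not decide whether $(P)$ has a nontrivial stable solution. The range $1<p<2$ is not treated. In both theorems, existence is provided by a singular solution, so sharpness refers to the class of Definition \ref{def}.
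\end{remark}

By Theorem \ref{T2}, any argument going beyond $G_s(q,p)$ must use more than the size of the kernel. We test \eqref{st} with $|u|^\gamma|x|^{-c}$, and compare the resulting integrand, pair by pair, with that of a radial power. The error is antisymmetric under inversion and integrates to zero. To state the comparison, we fix for the whole paper
\[
a=p-2,\qquad b=2\gamma+p-2,\qquad g=\gamma(\gamma-1),\qquad \sigma(t)=2\sinh\frac t2,
\]
\[
S_\eta(t)=(\gamma-1)\cosh(\gamma t+\eta)-\gamma\cosh((\gamma-1)t+\eta)+1,\qquad \Psi_\eta(t)=|\sigma(t)|^aS_\eta(t).
\]
With this notation,
\begin{equation}\label{GG}
G_s(q,p)=sp+\beta b+2\beta\sqrt g,\qquad \widetilde G_s(q,p)=sp+\beta b+2\kappa\beta\sqrt g .
\end{equation}

\begin{proposition}\label{two}
Let $\eta t_0>0$ and $(p-2)\eta^2\le pg\,t_0^2$. Then for all $t\in\R$,
\begin{equation}\label{tan}
\Psi_\eta(t)\ge\Psi_\eta(t_0)\cosh\frac{b(t-t_0)}2+\frac2b\,\Psi_\eta'(t_0)\sinh\frac{b(t-t_0)}2 .
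\end{equation}
\end{proposition}

The idea of deducing a sharp nonlocal inequality from a pointwise one is that of Frank and Seiringer \cite{FS} for Hardy's inequality. Their integrand is convex, while ours is not convex for $p>2$. Test functions corrected by a ratio of ground states appear, for homogeneous solutions, in \cite{DDW}.

\medskip
The plan of the paper is the following. Section \ref{s2} contains a universal integral estimate. In Section \ref{s3} we study the singular solution and prove Theorem \ref{T2}. Proposition \ref{two} is proved in Section \ref{s4}, and Theorem \ref{T1} in Section \ref{s5}.

\section{Integral estimates for stable solutions}\label{s2}
In this section $K$ is any kernel satisfying \eqref{K}. We use the truncated powers of \cite{CS,Zh}, which go back to \cite{CR}, together with cut-off functions as in \cite{Fa}. For $\lambda>1$ and $n>0$, let
\[
\rho(t)=\min\{|t|,n\}^{2\lambda-2},\qquad f_1(t)=t\rho(t),\qquad f_2(t)=|t|\rho(t)^{1/2},\qquad w(t)=\big(|t|^p\rho(t)\big)^{\frac1{p+2}} .
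\]
For $\theta>0$, $A,B\in\R$ and $h_1,h_2\ge0$, define
\[
\Pi(A,B;h_1,h_2)=|A-B|^{a}\Big[\theta(A-B)\big(f_1(A)h_1^2-f_1(B)h_2^2\big)-\big(f_2(A)h_1-f_2(B)h_2\big)^2\Big].
\]
Let $u$ be a stable solution, and let $h\ge0$ be Lipschitz with compact support. Taking $f_1(u)h^2$ in \eqref{eq} and $f_2(u)h$ in \eqref{st}, we get
\begin{equation}\label{basic}
\int_{\R^{2N}}\Pi\big(u(x),u(y);h(x),h(y)\big)K\,dxdy\le(\theta-\gamma)\int_{\R^N}|u|^{q+1}\rho(u)h^2dx .
\end{equation}

\begin{lemma}\label{pt}
Let $\theta>\theta_\lambda:=\frac{\lambda^2}{2\lambda-1}$, $h_i=\xi_i^{p/2}$ with $\xi_i\ge0$, and $M=\max\{|A|,|B|\}$. Then
\begin{align}
\Pi&\ge c_0\min\{\xi_1,\xi_2\}^p|w(A)-w(B)|^{p+2}-CM^p\rho(M)|\xi_1-\xi_2|^p,\label{near}\\
|\Pi|&\le CM^{p-1}\big(|A|\rho(A)h_1^2+|B|\rho(B)h_2^2\big).\label{far}
\end{align}
Here $C=C(p,\lambda,\theta)$, and $c_0>0$ depends only on $p$ and on a compact subset of $(1,\infty)$ containing $\lambda$. Moreover,
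\begin{equation}\label{sign}
\Pi(A,B;h_1,h_2)\ge\Pi(|A|,0;h_1,h_2)+\Pi(0,|B|;h_1,h_2)\quad\text{if }AB<0 .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Estimate \eqref{far} is immediate. If $AB<0$, the bracket in $\Pi$ is at least $(\theta-1)(f_2(A)^2h_1^2+f_2(B)^2h_2^2)$. Hence
\[
\Pi\ge(\theta-1)\big(|A|^p\rho(A)h_1^2+|B|^p\rho(B)h_2^2\big).
\]
This is \eqref{sign}, and it implies \eqref{near} since $\theta>\theta_\lambda>1$.

By symmetry, it remains to consider $A>B\ge0$. Put $d=A-B$ and $\delta_i=f_i(A)-f_i(B)$. Then
\[
\theta_\lambda d\,\delta_1-\delta_2^2=d\int_B^A\big(\theta_\lambda f_1'-f_2'^2\big)dt+\frac12\int_B^A\!\!\int_B^A\big(f_2'(t)-f_2'(\tau)\big)^2dtd\tau .
\]
The first integrand is $0$ for $t<n$ and $(\theta_\lambda-1)n^{2\lambda-2}$ for $t>n$. If $n<A-\frac d4$, the first term is therefore at least $\frac14(\theta_\lambda-1)\rho(A)d^2$. Otherwise $f_2''\ge cA^{\lambda-2}$ on $(A-\frac d2,A-\frac d4)$, and the second term is at least $cA^{2\lambda-4}d^4$. Also $w(A)-w(B)\le Cw(A)d/A$, because $w(t)t^{-(p+2\lambda-2)/(p+2)}$ is nonincreasing. So in both cases
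\begin{equation}\label{gain}
d^a\big(\theta_\lambda d\,\delta_1-\delta_2^2\big)\ge c\,\rho(A)A^{-2}d^{p+2}\ge c_0|w(A)-w(B)|^{p+2}.
\end{equation}
Now write
\[
f_1(A)h_1^2-f_1(B)h_2^2=h_2^2\delta_1+f_1(A)(h_1^2-h_2^2),\qquad f_2(A)h_1-f_2(B)h_2=h_2\delta_2+f_2(A)(h_1-h_2).
\]
As $\delta_1\ge\rho(A)d$, $\delta_2\le\lambda\rho(A)^{1/2}d$ and $d\le A$, we obtain
\[
\Pi\ge h_2^2d^a\big(\theta_\lambda d\,\delta_1-\delta_2^2\big)+\rho(A)\Big[(\theta-\theta_\lambda)h_2^2d^p-Ch_2Ad^{p-1}|h_1-h_2|-CA^2d^{a}(h_1-h_2)^2\Big].
\]
We have $|h_1-h_2|\le C\big(\xi_2^{p/2-1}|\xi_1-\xi_2|+|\xi_1-\xi_2|^{p/2}\big)$. With $X=\xi_2d$ and $Y=A|\xi_1-\xi_2|$, Young's inequality shows that the last bracket is at least
\[
(\theta-\theta_\lambda)X^p-C\big(X^{p-1}Y+X^{p/2}Y^{p/2}+X^{p-2}Y^2+Y^p\big)\ge-C'Y^p .
\]
Together with \eqref{gain}, this gives \eqref{near}.
\end{proof}

The first term in \eqref{near} has no local counterpart. We exploit it through an inequality of Fefferman--Phong type \cite{Fe}. Denote $Q_R=(-R,R)^N$.

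\begin{lemma}\label{FP}
Let $V\ge0$ and $\delta\in(0,1)$. Suppose that $\int_QV^{1+\delta}dx\le C_0\,l^{N-sp(1+\delta)}$ for every cube $Q$, where $l$ is its side length. Then there is $C_1=C_1(N,s,p,\delta,C_0)$ such that for $R\in[1,2]$ and $v\in L^{p+2}(Q_R)$,
\[
\int_{Q_R}V|v|^{p+2}dx\le C_1\int_{Q_R\times Q_R}\frac{|v(x)-v(y)|^{p+2}}{|x-y|^{N+sp}}dxdy+C_1\int_{Q_R}|v|^{p+2}dx .
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $v_j$ be obtained by averaging $v$ on the dyadic subcubes of $Q_R$ of generation $j$, and let $d_j=v_j-v_{j-1}$. Then $v=v_0+\sum_{j\ge1}d_j$ a.e., and the contribution of $v_0$ is bounded by the last term. By Jensen's inequality,
\[
\int_{Q_R}|d_j|^{p+2}dx\le C2^{jN}\int_{\{x,y\in Q_R:\ |x-y|\le C2^{-j}\}}|v(x)-v(y)|^{p+2}dxdy .
\]
Thus $\sum_j2^{jsp}\int|d_j|^{p+2}$ is bounded by a multiple of the double integral in the statement.

Let $V_j=2^{-jsp}V$. Where $V>0$, the sum $\sum_j(V_j^\delta+V_j^{-\delta})^{-1/(p+1)}$ is bounded by a constant, since it splits into two geometric series. H\"older's inequality gives
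\[
V\Big(\sum_j|d_j|\Big)^{p+2}\le C\sum_j2^{jsp}|d_j|^{p+2}\big(V_j^{1+\delta}+V_j^{1-\delta}\big).
\]
On each cube of generation $j$, $d_j$ is constant and the averages of $V_j^{1\pm\delta}$ are bounded. We conclude by integration.
\end{proof}

\begin{proposition}\label{univ}
There exist $r>G_s(q,p)/\beta$ and $C>0$, depending only on $N,s,p,q,\Lambda$, such that every stable solution of $(P_K)$ satisfies
\begin{equation}\label{mor}
\int_{x_0+Q_R}|u|^rdx\le CR^{N-\beta r}\quad\text{for all }x_0\in\R^N,\ R>0 .
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof]
Let $\lambda_*=\gamma+\sqrt g$. The number $\theta_\lambda$ increases with $\lambda>1$, and
\[
\theta_{\lambda_*}=\gamma,\qquad \beta(q+2\lambda_*-1)=G_s(q,p).
\]
We prove \eqref{mor} for $r=q+2\lambda-1$, first with some $\lambda<\lambda_*$ and then with some $\lambda>\lambda_*$. Set
\[
J(R)=\int_{Q_R}|u|^{q+1}\rho(u)dx<\infty,\qquad E(R)=\int_{Q_R\times Q_R}\frac{|w(u(x))-w(u(y))|^{p+2}}{|x-y|^{N+sp}}dxdy .
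\]
For $1\le R_1<R_2\le2$, take $0\le\xi\le1$ equal to $1$ in $Q_{R_1}$ and to $0$ outside $Q_{(R_1+R_2)/2}$, with $|\nabla\xi|\le C/(R_2-R_1)$. We apply \eqref{basic} to $h=\xi^{p/2}$, using \eqref{near} in $Q_{R_2}\times Q_{R_2}$ and \eqref{far} elsewhere. If $\xi(x)\neq0$ and $y\notin Q_{R_2}$, then $|x-y|\ge c(R_2-R_1)(1+|y|)$. Hence for $\theta>\theta_\lambda$,
\begin{equation}\label{cac}
\frac{c_0}\Lambda E(R_1)\le(\theta-\gamma)\int_{\R^N}|u|^{q+1}\rho(u)h^2dx+\frac C{(R_2-R_1)^{N+p}}\int_{Q_{R_2}}\big(|u|^p+T(u)|u|\big)\rho(u)dx .
\end{equation}

{\sl Step 1: $\lambda\in(1,\lambda_*)$.} Choose $\theta\in(\theta_\lambda,\gamma)$. Then $J(R_1)$ is bounded by a multiple of the last term in \eqref{cac}. For $D\ge1$ and $t,T\ge0$, distinguishing whether $t$ exceeds $(8D)^{1/(q-p+1)}(1+T^{1/q})$ or not, we find
\begin{equation}\label{young}
D(t^p+Tt)\rho(t)\le\tfrac14t^{q+1}\rho(t)+CD^{\frac r{q-p+1}}(1+T^{1/q})^r .
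\end{equation}
Therefore, with $C$ and $L$ independent of $n$,
\begin{equation}\label{it}
J(R_1)\le\tfrac12J(R_2)+C(R_2-R_1)^{-L}\big(1+T(u)^{1/q}\big)^r .
\end{equation}
As $J$ is bounded on $[1,2]$, the iteration lemma \cite[Lemma 6.1]{Gi} gives $J(1)\le C(1+T(u)^{1/q})^r$. Letting $n\to\infty$,
\begin{equation}\label{loc}
\|u\|_{L^r(Q_1)}\le C\big(1+T(u)^{1/q}\big).
\end{equation}

We now remove the tail. The function $u_R=R^\beta u(R\,\cdot)$ is a stable solution for the kernel $R^{N+sp}K(Rx,Ry)$, which satisfies \eqref{K}. For $R\ge1$ we have $T(u_R)\le R^{\beta q}T(u)$, so \eqref{loc} shows that
\[
\mathcal M:=\sup_{R\ge1}\|u(R\,\cdot)\|_{L^r(Q_1)}<\infty .
\]
A dyadic decomposition and H\"older's inequality give $T(u_R)\le C(R^\beta\mathcal M)^{p-1}$ for $R\ge1$. Applying \eqref{loc} to $u_R$ again, we get $\mathcal M\le C(1+\mathcal M^{(p-1)/q})$, so $\mathcal M\le C$. By scaling and translation, \eqref{mor} holds for this $r$.

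\smallskip
{\sl Step 2: $\lambda>\lambda_*$.} In Step 1 we had $r>q+1$. Hence $V=|u|^{q-p+1}$ satisfies the assumption of Lemma \ref{FP}, with $\delta$ and $C_0$ depending only on $N,s,p,q,\Lambda$. Taking $v=w(u)$, we have for every $\lambda>1$
\[
J(R_1)\le C_1E(R_1)+C_1\int_{Q_{R_1}}|u|^p\rho(u)dx .
\]
Fix $c_0$ valid for all $\lambda\in[\lambda_*,\lambda_*+1]$. Choose $\lambda\in(\lambda_*,\lambda_*+1)$ and $\theta>\theta_\lambda$ such that $4C_1\Lambda(\theta-\gamma)\le c_0$. Then \eqref{cac} and \eqref{young} lead again to \eqref{it}, and the rest of Step 1 applies without change.
\end{proof}

\section{Singular solution and measurable kernels}\label{s3}
For $x,y\ne0$ we write $\ell=\log(|y|/|x|)$. Consider the symmetric measure
\[
d\Gamma=\frac{(|x||y|)^{-\frac{N-sp}2}}{|x-y|^{N+sp}}\,dxdy=\Big(2\cosh\ell-2\frac{x\cdot y}{|x||y|}\Big)^{-\nu}\frac{dx}{|x|^N}\frac{dy}{|y|^N}.
\]
In polar coordinates,
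\begin{equation}\label{fub}
\int W(x)\psi(\ell)\,d\Gamma=\int W(y)\psi(-\ell)\,d\Gamma=\int_{\R^N}\frac{W\,dx}{|x|^N}\int_\R\psi k_0\,d\ell
\end{equation}
whenever the right-hand side converges absolutely. The function $k_0$ is even, and
\begin{equation}\label{kb}
k_0(\ell)\le C|\ell|^{-1-sp}\ \text{ if }|\ell|\le1,\qquad k_0(\ell)\le Ce^{-\nu|\ell|}\ \text{ if }|\ell|\ge1 .
\end{equation}
We shall use the cut-off functions $\chi_n(x)=\min\{1,(n-|\log|x||)^+\}$.

The action of $(-\Delta)^s_p$ on radial powers is computed in \cite{DQ}. We need it for more general kernels, together with the stability criterion.

\begin{lemma}\label{sing}
Let $N>sp+p\beta$, and let $K=\mathfrak a(\ell)|x-y|^{-N-sp}$ satisfy \eqref{K}, with $\mathfrak a$ even. Then a positive multiple $U$ of $|x|^{-\beta}$ solves $(P_K)$. It is stable if and only if
\begin{equation}\label{crit}
\int_0^\infty\Psi_{c\ell}(\beta\ell)\,\mathfrak a\,k_0\,d\ell\le0,\qquad\text{where } c=\frac{N-sp-\beta b}2 .
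\end{equation}
Since $m=\gamma\beta+c$, this integral equals $\I$ when $\mathfrak a=1$.
\end{lemma}

\begin{proof}[\bf Proof]
As $\beta(q+1)=sp+p\beta<N$, the function $v=|x|^{-\beta}$ has the integrability required in Definition \ref{def}. For $u=v$, the left-hand side of \eqref{eq} defines an $O(N)$-invariant distribution, homogeneous of degree $-\beta q>-N$. So it equals $A_0|x|^{-\beta q}$ for some constant $A_0$.

Note that $v(x)-v(y)=(|x||y|)^{-\beta/2}\sigma(\beta\ell)$ and $N-\beta q=2m-\beta$. Take $\varphi=|x|^{\beta-2m}f(\log|x|)$ with $f\in C_c^\infty(\R)$, and integrate first in $\log|x|$ at fixed $\ell$. This gives
\[
A_0=2\int_0^\infty\sigma(\beta\ell)^{p-1}\sigma((2m-\beta)\ell)\,\mathfrak a\,k_0\,d\ell\in(0,\infty).
\]
Hence $U=A_0^{1/(q-p+1)}v$ is a solution.

Since $sp<N$, it suffices by density to check \eqref{st} for $\varphi=|x|^{-m}f$, where $f$ is Lipschitz with compact support in $\R^N\setminus\{0\}$. For such $\varphi$, \eqref{st} reads
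\[
\gamma A_0\int_{\R^N}\frac{f^2dx}{|x|^N}\le\int|\sigma(\beta\ell)|^a\big(e^{m\ell/2}f(x)-e^{-m\ell/2}f(y)\big)^2\mathfrak a\,d\Gamma .
\]
The square equals $(f(x)-f(y))^2+(e^{m\ell}-1)f(x)^2+(e^{-m\ell}-1)f(y)^2$. We integrate over $|\ell|>\e$, use \eqref{fub} and let $\e\to0$. The right-hand side becomes
\[
\int|\sigma(\beta\ell)|^a(f(x)-f(y))^2\mathfrak a\,d\Gamma+H\int_{\R^N}\frac{f^2dx}{|x|^N},\qquad H=2\int_0^\infty\sigma(\beta\ell)^a\sigma(m\ell)^2\mathfrak a\,k_0\,d\ell .
\]
For $f=\chi_n$, the first term is at most $C\int_0^\infty\sigma(\beta\ell)^a\ell^2k_0\,d\ell<\infty$, while $\int\chi_n^2|x|^{-N}dx\to\infty$. So $U$ is stable if and only if $\gamma A_0\le H$. This is \eqref{crit}, because
$\gamma\sigma(\beta\ell)\sigma((2m-\beta)\ell)-\sigma(m\ell)^2=2S_{c\ell}(\beta\ell)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
If $N\le G_s(q,p)$, then $N<\beta r$ in \eqref{mor}. Letting $R\to\infty$, we get $u=0$.

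If $N>G_s(q,p)$, then $N>sp+p\beta$ and $c>\beta\sqrt g$ by \eqref{GG}. Thus
\[
S_{c\ell}(\beta\ell)=\tfrac12(g\beta^2-c^2)\ell^2+O(\ell^4)
\]
is negative on some interval $(0,\ell_0)$. Take $\mathfrak a=\Lambda$ for $|\ell|<\ell_0$ and $\mathfrak a=1$ elsewhere. For $\Lambda$ large, \eqref{crit} holds and $U$ is stable.
\end{proof}

\section{A two-point inequality}\label{s4}

\begin{proof}[\bf Proof of Proposition \ref{two}]
As $\Psi_{-\eta}(-t)=\Psi_\eta(t)$, we may assume $\eta,t_0>0$. We drop the index $\eta$ and put $\bar\gamma=\gamma-\frac12$. Define $F$ on $(-1,1)$ by
\[
F(X)=\frac{\Psi(t)}{\cosh(bt/2)},\qquad X=\tanh\frac{bt}2 .
\]
Then \eqref{tan} says that $F$ lies above its tangent line at $X_0=\tanh(bt_0/2)$. For $t\neq0$, $F''(X)$ has the sign of $\Psi''-\frac{b^2}4\Psi$. We have
\begin{equation}\label{S}
S(0)=1-\cosh\eta<0,\qquad S'(t)=g\,\sigma(t)\cosh(\bar\gamma t+\eta).
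\end{equation}
Using $(|\sigma|^a)''=|\sigma|^a\big(\frac{a^2}4+a(a-1)\sigma^{-2}\big)$, a direct computation gives $\Psi''-\frac{b^2}4\Psi=|\sigma|^a\Theta$, where
\[
\Theta(t)=(a+1)\gamma(2\gamma-1)\cosh((\gamma-1)t+\eta)-\gamma(\gamma+a)+a(a-1)\frac{S(t)}{\sigma(t)^2}.
\]
In particular,
\begin{equation}\label{Th}
\Theta(t)\ge(2a+1)g\cosh((\gamma-1)t+\eta)+a(a-1)\frac{S(t)}{\sigma(t)^2}.
\end{equation}
If $a=0$, then $F$ is smooth and convex, and we are done. From now on $a>0$.

\smallskip
{\sl Step 1: there is $X_1\in[0,1)$ such that $F$ is concave and nonincreasing on $[0,X_1]$, and convex on $[X_1,1)$.}
Let $a\le1$. For $0\le\tau\le t$ we have
$\cosh(\bar\gamma\tau+\eta)\le2\cosh((\gamma-1)t+\eta)\,\sigma'(\tau)$.
So \eqref{S} gives $S(t)\le g\,\sigma(t)^2\cosh((\gamma-1)t+\eta)$. By \eqref{Th}, $\Theta>0$ on $(0,\infty)$, and we take $X_1=0$.

Let $a>1$. The ratio $S'/(\sigma^2)'=g\cosh(\bar\gamma t+\eta)/(2\cosh\frac t2)$ increases on $(0,\infty)$. Hence $(S-S(0))/\sigma^2$ increases, and so does $S/\sigma^2$ because $S(0)<0$. Therefore $\Theta$ increases to $+\infty$ on $(0,\infty)$. Since $F$ is $C^1$ with $F'(0)=0$, the claim follows.

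\smallskip
{\sl Step 2: the function $D(y)=-S(-y)$ satisfies}
\begin{equation}\label{D}
aD(y)\le g\,\sigma(y)^2\cosh(\eta-\bar\gamma y)\quad\text{for all }y\ge t_0 .
\end{equation}
Put $\zeta=\eta-\bar\gamma y$. Then
\[
D(y)=\gamma\cosh\big(\zeta+\tfrac y2\big)-(\gamma-1)\cosh\big(\zeta-\tfrac y2\big)-1
=\tfrac\gamma2\,\sigma\big(\zeta+\tfrac y2\big)^2-\tfrac{\gamma-1}2\,\sigma\big(\zeta-\tfrac y2\big)^2 .
\]
By the assumption on $\eta$ and $t_0$,
\begin{equation}\label{quad}
\gamma\big(\zeta+\tfrac y2\big)^2-(\gamma-1)\big(\zeta-\tfrac y2\big)^2=\tfrac{y^2}4+2\bar\gamma y\zeta+\zeta^2=\eta^2-gy^2\le\frac{2g}ay^2 .
\end{equation}
If $\zeta\ge0$, we use $\cosh\frac y2-1\le\frac18\sigma(y)^2$, $\tanh\zeta\le\zeta$, $1-\frac1{\cosh\zeta}\le\frac{\zeta^2}2$ and $\sigma(y)\ge y$ to get
\[
\frac{D(y)}{\cosh\zeta}=\Big(\cosh\frac y2-1\Big)+\bar\gamma\sigma(y)\tanh\zeta+\Big(1-\frac1{\cosh\zeta}\Big)
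\le\frac{\sigma(y)^2}{2y^2}\Big(\frac{y^2}4+2\bar\gamma y\zeta+\zeta^2\Big).
\]
So \eqref{D} follows from \eqref{quad}. If $\zeta<0$, then $|\zeta+\frac y2|\le|\zeta-\frac y2|$. The function $\sigma(t)/t$, equal to $1$ at $0$, is even and increases with $|t|$. Hence
\[
D(y)\le\frac12\Big(\frac{\sigma(\zeta+y/2)}{\zeta+y/2}\Big)^2(\eta^2-gy^2).
\]
If $\eta^2\le gy^2$, then $D(y)\le0$. Otherwise $\eta>(\gamma-1)y$, so $0<\zeta+\frac y2<y$, and \eqref{quad} gives $aD(y)\le g\sigma(y)^2$. This proves \eqref{D}.

\smallskip
{\sl Step 3: the minimum of $F$ on $(-1,0]$ is attained at a point $-X_*$ with $0<X_*<X_0$.}
The function
\[
-F\Big(-\tanh\frac{by}2\Big)=\frac{\sigma(y)^aD(y)}{\cosh(by/2)}
\]
vanishes at $y=0$, is positive for small $y>0$, and is negative for large $y$. So it has a positive maximum at some $y_*>0$. At any $y\ge t_0$ with $D(y)>0$, \eqref{S} and \eqref{D} give
\[
\frac{(\sigma^aD)'}{\sigma^aD}=\frac{a\cosh(y/2)}{\sigma(y)}-\frac{g\sigma(y)\cosh(\eta-\bar\gamma y)}{D(y)}\le\frac a2\tanh\frac y4<\frac b2\tanh\frac{by}2 .
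\]
Such a $y$ is not a critical point. Therefore $y_*<t_0$, and we set $X_*=\tanh(by_*/2)$.

\smallskip
{\sl Step 4: conclusion.} For $X>0$, let $F_1(X)=F(X)-F(-X)$. Then
\[
\frac{F_1(X)}X=2\sinh\eta\,\Big[\gamma-1-\gamma\frac{\sinh((\gamma-1)t)}{\sinh(\gamma t)}\Big]\,\frac{\sigma(t)^a\sinh(\gamma t)}{\sinh(bt/2)} .
\]
The bracket tends to $0$ as $t\to0$ and is increasing. The last factor has logarithmic derivative
$\frac a2\coth\frac t2+\gamma\coth(\gamma t)-(\frac a2+\gamma)\coth\frac{bt}2\ge0$.
Thus $F_1(X)/X$ is positive and nondecreasing. As $F'(-X_*)=0$, it follows that
\[
F'(X_*)=F_1'(X_*)\ge\frac{F_1(X_*)}{X_*}>0 .
\]
By Step 1, $X_1<X_*<X_0$. Let $L_*$ and $L_0$ be the tangent lines of $F$ at $X_*$ and $X_0$. By convexity, $L_0\le F$ on $[X_1,1)$, and $L_0\le L_*$ on $(-1,X_*]$. For $X\le0$,
\[
L_0(X)\le L_*(X)\le L_*(0)=F(-X_*)+F_1(X_*)-X_*F_1'(X_*)\le F(-X_*)\le F(X).
\]
Finally, $F-L_0$ is concave on $[0,X_1]$ and nonnegative at both ends. Hence $F\ge L_0$ on $(-1,1)$.
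\end{proof}

We now translate Proposition \ref{two} into a bound for $\Pi$. Let $\Pi_\infty$ be the function $\Pi$ with $\lambda=\theta=\gamma$ and $n=\infty$. For $A,B,h_1,h_2>0$, expanding the bracket gives
\[
\Pi_\infty(A,B;h_1,h_2)=2(AB)^{b/2}h_1h_2\Psi_\eta(t),\qquad t=\log\frac AB,\quad\eta=\log\frac{h_1}{h_2}.
\]
If $\eta$ and $t_0$ are as in Proposition \ref{two}, then \eqref{tan} becomes
\begin{equation}\label{cal}
\frac{\Pi_\infty(A,B;h_1,h_2)}{h_1h_2}\ge\Psi_\eta(t_0)\Big(e^{-\frac{bt_0}2}|A|^b+e^{\frac{bt_0}2}|B|^b\Big)+\frac2b\Psi_\eta'(t_0)\Big(e^{-\frac{bt_0}2}|A|^b-e^{\frac{bt_0}2}|B|^b\Big).
\end{equation}
In fact \eqref{cal} holds for all $A,B\in\R$. The case $AB\ge0$ follows by continuity and the symmetry $(A,B)\mapsto(-A,-B)$. The case $AB<0$ then follows from \eqref{sign}, since the right-hand side is linear in $(|A|^b,|B|^b)$.

\section{Dichotomy result for $(P)$}\label{s5}
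Here $K=|x-y|^{-N-sp}$. By Lemma \ref{sing}, $U$ is a nontrivial stable solution if $N>sp+p\beta$ and $\I\le0$. We prove the converse when $N<\widetilde G_s(q,p)$. Then we show that under any of (i)--(iii), $U$ is always stable when $N\ge\widetilde G_s(q,p)$.

\subsection{The case $N<\widetilde G_s(q,p)$}

\begin{proof}[\bf Proof of Theorem \ref{T1} under (iv)]
Let $u$ be a nontrivial stable solution. By Theorem \ref{T2}, $N>G_s(q,p)>sp+p\beta$. Suppose by contradiction that $\I>0$. For $\beta_1\in(0,\beta]$, set
\[
c_1=\frac{N-sp-\beta_1b}2>0,\qquad\psi(\ell)=\Psi_{c_1\ell}(\beta_1\ell),\qquad\widehat\psi(\ell)=\frac2b\Psi'_{c_1\ell}(\beta_1\ell).
\]
The function $\psi$ is even and $\widehat\psi$ is odd. Uniformly in $\beta_1$, we have $|\psi|\le C\Omega$, where
\[
\Omega(\ell)=\min\{1,|\ell|^p\}\,e^{\frac{N-sp}2|\ell|}.
\]
By \eqref{kb}, $\Omega k_0\in L^1(\R)$. So $\int_0^\infty\psi k_0\,d\ell$ is continuous in $\beta_1$, and it equals $\I$ at $\beta_1=\beta$. In view of (iv) and \eqref{GG}, we can fix $\beta_1<\beta$ such that
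\begin{equation}\label{b1}
\int_0^\infty\psi k_0\,d\ell>0\qquad\text{and}\qquad(p-2)c_1^2\le pg\beta_1^2 .
\end{equation}
Since $b<r$, Proposition \ref{univ} gives $\int_{Q_R}|u|^bdx\le CR^{N-\beta b}$. After a translation, the origin is a Lebesgue point of $|u|^b$. As $0<\beta_1<\beta$, the function $W=|u|^b|x|^{\beta_1b}$ then satisfies
\begin{equation}\label{W}
0<\int_{\R^N}\frac{W\,dx}{|x|^N}<\infty .
\end{equation}

{\sl Step 1: removing the truncations.} Apply \eqref{basic} with $\lambda=\theta=\gamma$, truncation level $n$, and $h=\xi_n^{p/2}$, where $\xi_n=|x|^{-2c_1/p}\chi_n$. Writing $P_n(x,y)=\Pi(u(x),u(y);h(x),h(y))$, we have $\int P_nK\,dxdy\le0$. Moreover
\[
P_n(x,y)\to P_\infty(x,y):=\Pi_\infty\big(u(x),u(y);|x|^{-c_1},|y|^{-c_1}\big)\quad\text{a.e.}
\]
Lemma \ref{pt} applies because $\gamma>\theta_\gamma$. We claim that, uniformly in $n$,
\begin{equation}\label{dom}
P_n(x,y)\ge-C\big(W(x)+W(y)\big)\,\Omega(\ell)\,(|x||y|)^{-\frac{N-sp}2}.
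\end{equation}
For $|\ell|\le1$ this follows from \eqref{near}, since $|\xi_n(x)-\xi_n(y)|\le C|x|^{-2c_1/p}|\ell|$. For $|\ell|>1$ we use \eqref{far}. As $b=(p-1)+(2\gamma-1)$, Young's inequality gives
\[
\big(|u(x)|^{p-1}+|u(y)|^{p-1}\big)|u(x)|^{2\gamma-1}|x|^{-2c_1}\le\big(W(x)+W(y)\big)\big(1+e^{-\beta_1(p-1)\ell}\big)|x|^{sp-N}.
\]
Here $|x|^{sp-N}=(|x||y|)^{-\frac{N-sp}2}e^{\frac{N-sp}2\ell}$ and $0<\beta_1(p-1)<N-sp$. The term with $x$ and $y$ exchanged is handled in the same way, so \eqref{dom} holds.

By \eqref{fub} and \eqref{W}, the right-hand side of \eqref{dom} is integrable against $K\,dxdy$. Fatou's lemma shows that
\begin{equation}\label{neg}
P_\infty K\in L^1(\R^{2N}),\qquad\int_{\R^{2N}}P_\infty K\,dxdy\le0 .
\end{equation}

{\sl Step 2: the two-point inequality.} By \eqref{b1}, we may use \eqref{cal} with $\eta=c_1\ell$ and $t_0=\beta_1\ell$ for every $\ell\ne0$. Since $2c_1+\beta_1b=N-sp$, it reads
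\[
P_\infty K\,dxdy\ge\Big[\psi(\ell)\big(W(x)+W(y)\big)+\widehat\psi(\ell)\big(W(x)-W(y)\big)\Big]d\Gamma .
\]
Integrate over $\{\e<|\ell|<1/\e\}$ and use \eqref{fub}. The terms with $\widehat\psi$ vanish, because $\widehat\psi k_0$ is odd. Letting $\e\to0$, we obtain from \eqref{b1} and \eqref{W}
\[
\int_{\R^{2N}}P_\infty K\,dxdy\ge4\int_{\R^N}\frac{W\,dx}{|x|^N}\int_0^\infty\psi k_0\,d\ell>0 .
\]
This contradicts \eqref{neg}. Hence $\I\le0$.
\end{proof}

\subsection{The case $N\ge\widetilde G_s(q,p)$}
We need explicit conditions for the stability of $U$.

\begin{lemma}\label{suff}
Let $\mu:=\frac{N-sp-p\beta}2-1>0$. Then $\I\le0$ provided that
\[
{\rm(a)}\ \ (sp-1)\mu^2\ge N-1\qquad\text{or}\qquad{\rm(b)}\ \ \mu^2\ge\frac{N-1}{p-1}+4 .
\]
\end{lemma}

\begin{proof}[\bf Proof]
Note that $N\ge3$ and $m=\mu+1+\beta$. Let
\[
\nu'=N-1-\nu=\mu+\frac{p\beta}2>0,\qquad k_1(\ell)=\int_{S^{N-1}}\frac{\omega_1\,d\omega}{(2\cosh\ell-2\omega_1)^{\nu}} .
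\]
The function $k_1$ is even and $0<k_1<k_0$. The divergence theorem on the sphere gives
\[
(N-1)k_1=2\nu\int_{S^{N-1}}\frac{(1-\omega_1^2)\,d\omega}{(2\cosh\ell-2\omega_1)^{\nu+1}} .
\]
Since $1-\omega_1^2=(e^\ell+\omega_1)(\cosh\ell-\omega_1)-(e^\ell-\omega_1)\sinh\ell$, we deduce
\begin{equation}\label{ode}
e^\ell(k_0'+\nu k_0)=k_1'+\nu'k_1\quad\text{for }\ell\ne0 .
\end{equation}
Combining \eqref{ode} at $\ell$ and at $-\ell$,
\begin{equation}\label{sys}
k_0'\sinh\ell=\nu'k_1-\nu k_0\cosh\ell,\qquad k_1'\sinh\ell=\nu'k_1\cosh\ell-\nu k_0 .
\end{equation}

{\sl Step 1: another formula for $\I$.} Let
$Z(\ell)=|\sigma(\beta\ell)|^a\sigma(\beta\ell)\,e^{(\mu+\beta/2)\ell}\,(e^\ell k_0-k_1)$.
By \eqref{ode} and $sp=(p-1)(\gamma-1)\beta$, we have for $\ell\ne0$
\[
Z'=-(p-1)\beta|\sigma(\beta\ell)|^a\Big[\big((\gamma-1)e^{m\ell}-\gamma e^{(m-\beta)\ell}\big)k_0+e^{\mu\ell}k_1\Big].
\]
From \eqref{kb}, $Z(\pm\infty)=0$. As $1-\omega_1\le\cosh\ell-\omega_1$, we also have $(k_0-k_1)(\e)=O(\e^{1-sp}+|\log\e|)$. Hence
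\[
|Z(\e)-Z(-\e)|\le C\e^{p-1}\big(\e^2k_0(\e)+(k_0-k_1)(\e)\big)\to0\quad\text{as }\e\to0 .
\]
Integrating $Z'$ over $|\ell|>\e$ and comparing with \eqref{I}, we get
\begin{equation}\label{I2}
\I=\int_0^\infty\sigma(\beta\ell)^a\big(k_0-k_1\cosh(\mu\ell)\big)d\ell .
\end{equation}

{\sl Step 2: a comparison principle.} By \eqref{sys}, the ratio $k_0/k_1$ solves $\mathcal R[Y]=0$ on $(0,\infty)$, where
\[
\mathcal R[Y]=\nu Y^2-(N-1)Y\cosh\ell+\nu'-Y'\sinh\ell .
\]
Expanding the kernels in powers of $e^{-\ell}$ shows that $e^{-\ell}k_0/k_1\to\frac N{2\nu}<1$ as $\ell\to\infty$. Suppose that $\mathcal R[Y]>0$ on $(0,\infty)$ and $Y\ge e^\ell$ for large $\ell$. Then $k_0/k_1<Y$ on $(0,\infty)$. Indeed, at the largest zero of $Y-k_0/k_1$ its derivative would be negative, which is impossible.

\smallskip
{\sl Case} (a). Here $\mu>1$, since $N>sp$. We use $\cosh\ell\cosh(\mu\ell)-1\le\frac12(\sinh^2\ell+\sinh^2(\mu\ell))$ and $\mu\sinh\ell<\sinh(\mu\ell)$ to obtain
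\begin{align*}
\mathcal R[\cosh(\mu\ell)]&=\nu\sinh^2(\mu\ell)-(N-1)\big(\cosh\ell\cosh(\mu\ell)-1\big)-\mu\sinh\ell\sinh(\mu\ell)\\
&>\frac12\Big(sp-1-\frac{N-1}{\mu^2}\Big)\sinh^2(\mu\ell)\ge0 .
\end{align*}
So $k_0<k_1\cosh(\mu\ell)$, and $\I<0$ by \eqref{I2}.

\smallskip
{\sl Case} (b). Since $\mathcal R[e^\ell]=\frac{sp}2(e^{2\ell}-1)>0$, we have $k_0<e^\ell k_1$. By \eqref{sys},
\[
0<-(k_0-k_1)'=(\nu k_0+\nu'k_1)\tanh\frac\ell2\le\frac{N-1}2\,\ell e^\ell k_1 .
\]
Moreover $\int_0^\ell\sigma(\beta t)^adt\le\frac\ell{p-1}\sigma(\beta\ell)^a$, because $\sigma(t)/t$ increases. With $M=\frac{N-1}{p-1}$, Tonelli's theorem gives
\[
\int_0^\infty\sigma(\beta\ell)^a(k_0-k_1)\,d\ell\le\frac M2\int_0^\infty\sigma(\beta\ell)^a\ell^2e^\ell k_1\,d\ell .
\]
By \eqref{I2}, it remains to check that $Me^\ell\le2\ell^{-2}(\cosh(\mu\ell)-1)$. We have
\[
Me^\ell\le M\cosh\ell+4+\frac{M^2}{16}\sinh^2\ell=M+4+\sum_{j\ge1}\Big(M+\frac{4^jM^2}{32}\Big)\frac{\ell^{2j}}{(2j)!}.
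\]
The coefficient of $\ell^{2j}/(2j)!$ in $2\ell^{-2}(\cosh(\mu\ell)-1)$ is $\frac{\mu^{2j+2}}{(j+1)(2j+1)}$. For $j=0$ it is at least $M+4$. For $j\ge1$, two terms of the binomial expansion of $(M+4)^{j+1}$ show that it is at least
\[
\frac{4^jM}{2j+1}+\frac{j\,4^jM^2}{8(2j+1)}\ge M+\frac{4^jM^2}{32}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1} completed]
Assume one of (i)--(iii). As (iv) is settled, we may suppose $N\ge\widetilde G_s(q,p)$. Then $p>2$ and $N>sp+p\beta$, and it suffices to prove $\I\le0$. Set
\[
\alpha=\frac{sp}{p-1},\qquad \tau=\sqrt{\frac\gamma{\gamma-1}}>1,\qquad z=\mu+1 .
\]
Then $\beta=\alpha(\tau^2-1)$ and $N=2z+sp+p\beta$. By \eqref{GG}, the condition $N\ge\widetilde G_s(q,p)$ means
\begin{equation}\label{z}
z\ge\alpha(1+\kappa\tau).
\end{equation}

{\sl Case} (i). From $p(p-\frac32)^2-(p-2)(p-\frac12)^2=\frac12$ we get $\kappa>\frac{p-1/2}{p-3/2}$. Therefore
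\[
s\ge\frac{sp-1}{p-1}\ge\frac2{1+\kappa}\ge\frac1\kappa .
\]
Together with \eqref{z}, this gives $(sp-1)z\ge2sp\,\frac{1+\kappa\tau}{1+\kappa}$. In particular $\mu>0$. Using also $1+\kappa\tau\ge\frac12(1+\kappa)(1+\tau)$,
\[
z\big[(sp-1)z-2sp\big]\ge\frac{\alpha(1+\kappa)(1+\tau)}2\cdot\frac{2sp\,\kappa(\tau-1)}{1+\kappa}=s\kappa\,p\beta\ge p\beta .
\]
This is exactly $(sp-1)\mu^2\ge N-1$, so Lemma \ref{suff}(a) applies.

\smallskip
{\sl Cases} (ii) {\sl and} (iii). In both cases $\delta:=1-\frac{p-2}{sp}\in(0,1)$. By $sp\le p\alpha$ and \eqref{z},
\begin{equation}\label{Nz}
N\le2z+p\alpha\tau^2\le2z+\frac{pz^2}{\alpha\kappa^2}=2z+(p-1)(1-\delta)z^2 .
\end{equation}
We claim that $z\ge5/\delta$. Under (ii), we have $\kappa\ge\sqrt{10}/s$, $\alpha\ge\frac{11}6s$ and $\delta\ge\frac9{10}$. So $z\ge\alpha\kappa\ge\frac{11}6\sqrt{10}>\frac{50}9\ge5/\delta$. Under (iii), $z<5/\delta$ and \eqref{Nz} would give $N<25(p-1)/\delta^2$, which is excluded. The claim and \eqref{Nz} imply $\mu>0$ and
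\[
\mu^2-\frac{N-1}{p-1}-4\ge\delta z^2-4z-3\ge z-3>0 .
\]
So Lemma \ref{suff}(b) applies, and the proof is finished.
\end{proof}

\end{document}
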